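\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fW}{\mathfrak{W}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}

\title{Secrecy for compound wiretap channels, one message at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Bjelakovi\'c, Boche and
Sommerfeld that a finite compound wiretap channel with an informed transmitter has
the secrecy capacity of its worst member, under strong secrecy and maximum error
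probability. The code is built one message at a time, in the manner of Feinstein,
and each step is a single averaging argument. No typical sequences, channel coding
theorem, expurgation or transmission of the state are needed. Error and leakage
decay exponentially, whatever the distribution of the message.
\end{abstract}

\section{Introduction}

A compound wiretap channel models confidential communication over a link that is
only known to belong to a given family $\fW=\{(W_t,V_t):t=1,\dots,T\}$. In state
$t$ the legitimate receiver listens through $W_t$ and the eavesdropper through
$V_t$. For $T=1$ this is the wiretap channel of Wyner \cite{wyner} and of Csisz\'ar
and K\"orner \cite{ck}, for which strong secrecy was obtained in \cite{csiszar}.

Liang et al.\ \cite{liang} observed that the worst pair in the family limits the
secrecy capacity. The main theorem of Bjelakovi\'c, Boche and Sommerfeld
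\cite[Section 3.2]{bbs} says that this limit is attained if the transmitter knows
$t$, even though the receiver does not. Their proof follows Devetak \cite{devetak}.
It truncates the output distributions to typical sets, applies a concentration
inequality at every output word, analyses a random codebook jointly for all states,
expurgates it, and finally passes from variational distance to mutual information.

The shortest route we know of in the later literature combines two ideas. The first
is to announce the state in a preamble and then use a wiretap code for that state,
as was done for classical-quantum channels in \cite{ccd,bccd}. The second is to
obtain that wiretap code from a resolvability estimate in divergence, following
Hayashi \cite{hayashi06,hayashi11} or Hou and Kramer \cite{hk13,hk14}. Besides this
estimate, the route needs a compound channel code for the preamble, a random coding
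theorem for the pairs of message and randomisation index, and an expurgation to
reach maximum error. Other compound models have been treated by resolvability, for
informed receivers \cite{bl}, and by the Poisson matching lemma, for an uninformed
transmitter \cite{liuli}.

Our proof keeps the resolvability estimate, which we reprove, and dispenses with
the other three ingredients. Suppose that the messages placed so far occupy a set
$G$ of outputs. If the next message is encoded by a list of random words, then the
expected probability of hitting $G$ in state $t$ is just $q_t^n(G)$, where $q_t^n$
is the output distribution of one random word. It is therefore enough to give each
message a decoding set that is small under all of $q_1^n,\dots,q_T^n$, and a
likelihood threshold does this. Secrecy is also a condition on one message at a
time, once it is measured against a fixed output distribution. Lemma~\ref{step}
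carries out this step. Section~\ref{sec:csi} repeats it to build the code, and also
proves the converse. Section~\ref{sec:nocsi} obtains the two other single-letter
lower bounds of \cite{bbs} in the same way, and Section~\ref{sec:ex} revisits an
example from that paper.

The tools are old. Greedy selection with a threshold is due to Feinstein
\cite{feinstein}; for compound channels without secrecy see
\cite[Chapter 4]{wolfowitz} and \cite{lc}. Estimate \eqref{leak} below is the
Jensen argument of \cite{hayashi06,hk13}. The converse is that of \cite{ck}, in the
telescoping form used in \cite{hk14}. Our contribution is to apply the greedy step
to a whole secret input distribution instead of a codeword, with a threshold that
serves all states at once. Only textbook properties of entropy and divergence,
including Fano's inequality, are used without proof.

\section{Compound wiretap channels}

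\subsection{Definitions}

Throughout, $A,B,C$ and $\theta=\{1,\dots,T\}$ are finite sets, $\cP(A)$ is the set
of distributions on $A$, and $\fW$ consists of channels $W_t:A\to\cP(B)$ and
$V_t:A\to\cP(C)$, $t\in\theta$. We write $pW$ for the output distribution and
$I(p,W)$ for the mutual information of a channel $W$ with input distribution $p$.
Product distributions and memoryless extensions are written $p^n$ and $W^n$, and
words of length $n$ are printed in bold. Logarithms are natural, with
$\log 0=-\infty$, and $D(\cdot\|\cdot)$ is the Kullback--Leibler divergence.

An $(n,J_n)$ code with channel state information (CSI) at the transmitter assigns to
each message $j\in\{1,\dots,J_n\}$ input distributions $P_{t,j}\in\cP(A^n)$, one
for each state, and a decoding set $D_j\subset B^n$. The decoding sets are disjoint
and do not depend on the state. The maximum error probability is
\[
 e_n=\max_{t\in\theta}\ \max_{j}\ (P_{t,j}W_t^n)(D_j^c).
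\]
Let $J$ be a uniformly distributed message and $\bZ_t$ the word that the
eavesdropper receives when $J$ is sent in state $t$.

\begin{definition}
A rate $R\ge0$ is \emph{achievable} if some sequence of $(n,J_n)$ codes satisfies
\[
 \liminf_{n\to\infty}\frac1n\log J_n\ge R,\qquad e_n\to0,\qquad
 \max_{t\in\theta}I(J;\bZ_t)\to0 .
\]
The secrecy capacity $C_{S,CSI}(\fW)$ is the supremum of the achievable rates.
\end{definition}

These are the criteria of \cite{bbs}. A diagonal choice of codes shows that the
supremum is itself achievable.

\subsection{Strong secrecy as a condition on single messages}

For any $\mu\in\cP(C^n)$, the average of $D(P_{t,j}V_t^n\|\mu)$ over the message
equals $I(J;\bZ_t)+D(p_{\bZ_t}\|\mu)$, where $p_{\bZ_t}$ is the distribution of
$\bZ_t$. Hence
\begin{equation}\label{radius}
 I(J;\bZ_t)\le\max_j D(P_{t,j}V_t^n\|\mu).
\end{equation}
We shall make the right-hand side small, with $\mu$ depending only on $t$ and $n$.
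As \eqref{radius} also holds for non-uniform $J$, the codes will even be
semantically secure in the sense of \cite{btv}.

\section{Capacity results}

\subsection{Preliminaries}

We need three lemmas. The first is the usual Chernoff argument, used in this way in
\cite{hayashi11}. It is the only limit theorem in the paper.

\begin{lemma}\label{product}
Let $\xi_1,\xi_2,\dots$ be i.i.d.\ with finitely many values in $[0,\infty)$ and
$-\infty\le\E\log\xi_1<0$. Then $\Pr\{\xi_1\cdots\xi_n\ge1\}$ and
$\E\log(1+\xi_1\cdots\xi_n)$ tend to zero exponentially.
\end{lemma}

\begin{proof}
As $s\downarrow0$ we have $(\E\xi_1^s-1)/s\to\E\log\xi_1$, so
$\kappa:=\E\xi_1^s<1$ for some $s\in(0,1]$. For $x\ge0$ we have
$\mathbf{1}\{x\ge1\}\le x^s$ and $s\log(1+x)\le\log(1+x^s)\le x^s$. Both quantities
are therefore at most $\kappa^n/s$.
\end{proof}

The second lemma places one message. In it, $G$ is the set of outputs already in
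use, $P$ encodes the new message, and $F\setminus G$ is the set reserved for it.

\begin{lemma}\label{step}
Let $R>0$, and let $p_t\in\cP(A)$ and numbers $\rho_t$ satisfy
\begin{equation}\label{rates}
 I(p_t,V_t)<\rho_t<I(p_t,W_t)-R\qquad(t\in\theta).
\end{equation}
Put $q_t=p_tW_t$ and $r_t=p_tV_t$. There is a sequence $\varepsilon_n$ tending to
zero exponentially such that, for all $n$, $t\in\theta$ and $G\subset B^n$, one can
find $P\in\cP(A^n)$ and $F\subset B^n$ with
\begin{gather}
 q_u^n(F)\le2e^{-nR}\quad\text{for all }u\in\theta,\label{small}\\
 (PW_t^n)(G\cup F^c)+D(PV_t^n\|r_t^n)\le q_t^n(G)+\varepsilon_n .\label{good}
\end{gather}
\end{lemma}

\begin{proof}
For $\bx\in A^n$ let
\[
 S(\bx)=\{\by\in B^n:\ W_t^n(\by|\bx)>e^{n(R+\rho_t)}q_u^n(\by)
 \text{ for all }u\in\theta\}.
\]
Summing over $\by\in S(\bx)$ gives $q_u^n(S(\bx))\le e^{-n(R+\rho_t)}$ for every
$u$. Draw $L=\lceil e^{n\rho_t}\rceil\le2e^{n\rho_t}$ independent words
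$\bX_1,\dots,\bX_L$ from $p_t^n$, and set
\[
 P=\frac1L\sum_{l=1}^L\delta_{\bX_l},\qquad F=\bigcup_{l=1}^LS(\bX_l),
\]
where $\delta_{\bx}$ is the point mass at $\bx$. Every outcome satisfies
\eqref{small}, so it suffices to prove \eqref{good} in expectation.

Let $\bY$ and $\bZ$ be outputs of $W_t^n$ and $V_t^n$ for the input $\bX_1$, with
$(\bX_1,\bY,\bZ)$ independent of $\bX_2,\dots,\bX_L$. By symmetry among the $L$
words,
\begin{align}
 \E\,(PW_t^n)(G)&=\Pr\{\bY\in G\}=q_t^n(G),\label{hit}\\
 \E\,(PW_t^n)(F^c)&\le\Pr\{\bY\notin S(\bX_1)\}
   \le\sum_{u\in\theta}\Pr\Big\{
   \frac{e^{n(R+\rho_t)}q_u^n(\bY)}{W_t^n(\bY|\bX_1)}\ge1\Big\},\label{miss}\\
 \E\,D(PV_t^n\|r_t^n)&=\E\log\frac{\sum_{l}V_t^n(\bZ|\bX_l)}{L\,r_t^n(\bZ)}
   \le\E\log\Big(1+\frac{V_t^n(\bZ|\bX_1)}{e^{n\rho_t}\,r_t^n(\bZ)}\Big).
   \label{leak}
\end{align}
The denominators are positive almost surely. The last step is Jensen's inequality
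given $(\bX_1,\bZ)$: each of the $L-1$ terms with $l\ge2$ has conditional mean
$r_t^n(\bZ)$, and $L\ge e^{n\rho_t}$.

The fractions on the right of \eqref{miss} and \eqref{leak} are products of $n$
i.i.d.\ factors, one for each letter. The expected logarithm of a factor is,
respectively,
\[
 R+\rho_t-I(p_t,W_t)-D(q_t\|q_u)\qquad\text{and}\qquad I(p_t,V_t)-\rho_t .
\]
Both are negative by \eqref{rates}. By Lemma~\ref{product} the right-hand sides of
\eqref{miss} and \eqref{leak} tend to zero exponentially, and they do not involve
$G$. Take for $\varepsilon_n$ the maximum over $t$ of their sum.
\end{proof}

The third lemma is the standard cardinality bound. Only the converse uses it.

\begin{lemma}\label{card}
Let $U\to X\to(Y,Z)$ be a Markov chain in which $U$ has finite range and $Y,Z$
arise from $X\in A$ through channels $W,V$. Then $U$ can be replaced by a variable
with at most $|A|$ values without decreasing $I(U;Y)-I(U;Z)$.
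\end{lemma}

\begin{proof}
Let $\lambda$ be the distribution of $U$, $\pi$ that of $X$, and $\pi_k$ that of
$X$ given $U=k$. With $\varphi(p)=H(pW)-H(pV)$,
\[
 I(U;Y)-I(U;Z)=\varphi(\pi)-\sum_k\lambda_k\varphi(\pi_k).
\]
Keep $\pi$ and the $\pi_k$ fixed, and let $\lambda$ vary in the polytope
$\{\lambda\ge0:\sum_k\lambda_k\pi_k=\pi\}$, which consists of probability vectors.
The expression is affine in $\lambda$, so it is largest at a vertex. There are
$|A|$ equality constraints, so a vertex has at most $|A|$ non-zero coordinates.
\end{proof}

\subsection{CSI at the transmitter}\label{sec:csi}

For $t\in\theta$ put
\[
 C_t=\max_{U\to X\to(Y,Z)}\big(I(U;Y)-I(U;Z)\big),
\]
where $U$ and $X$ take values in $A$, and $Y,Z$ arise from $X$ through $W_t,V_t$.
The maximum exists by compactness, and $C_t\ge0$.

\begin{theorem}[\cite{bbs}]\label{main}
Every finite compound wiretap channel satisfies
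\[
 C_{S,CSI}(\fW)=\min_{t\in\theta}C_t .
\]
At each smaller rate there are codes for which $e_n$ and $\max_tI(J;\bZ_t)$ tend to
zero exponentially, the latter uniformly over all distributions of $J$.
\end{theorem}

\begin{proof}
\emph{Converse.} Fix a code and a state $t$. Let $\bX$ be the input for the uniform
message $J$. Let $\bY,\bZ$ be the two outputs, which we may take to be independent
given $\bX$. Put $M_i=(Y_1,\dots,Y_{i-1},Z_{i+1},\dots,Z_n)$. Exchanging $Z_i$ for
$Y_i$ one letter at a time gives
\begin{align*}
 I(J;\bY)-I(J;\bZ)&=\sum_{i=1}^n\big(I(J;M_i,Y_i)-I(J;M_i,Z_i)\big)\\
 &=\sum_{i=1}^n\big(I(J;Y_i|M_i)-I(J;Z_i|M_i)\big)\le nC_t .
\end{align*}
The inequality holds by Lemma~\ref{card}, because given any value of $M_i$ the
chain $J\to X_i\to(Y_i,Z_i)$ is Markov with channels $W_t,V_t$. By Fano's
inequality,
\[
 (1-e_n)\log J_n\le I(J;\bY)+\log2\le nC_t+I(J;\bZ)+\log2 .
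\]
Thus no achievable rate exceeds $C_t$.

\medskip
\emph{Achievability.} Rate $0$ is achieved with a single message, so let
$0<\tau<R<\min_tC_t$. For a maximiser in $C_t$, let $p_t$ be the distribution of
$U$ and $K_t$ the channel from $U$ to $X$. The transmitter knows $t$ and can apply
$K_t^n$ itself. A code for the family $\{(K_tW_t,K_tV_t)\}$ therefore yields a code
for $\fW$ with the same output distributions. Passing to that family, we may assume
$I(p_t,W_t)-I(p_t,V_t)>R$ for all $t$, and choose $\rho_t$ as in \eqref{rates}.

Let $J_n=\lceil e^{n(R-\tau)}\rceil$ and $G_1=\emptyset$. For $j=1,\dots,J_n$ in
turn, apply Lemma~\ref{step} with $G=G_j$ to each state $t$, call the results
$P_{t,j}$ and $F_{t,j}$, and set
\[
 G_{j+1}=G_j\cup\bigcup_{t\in\theta}F_{t,j},\qquad D_j=G_{j+1}\setminus G_j .
\]
The sets $D_j$ are disjoint, and $D_j^c\subset G_j\cup F_{t,j}^c$ for every $t$.
Since $G_j$ is a union of $T(j-1)\le Te^{n(R-\tau)}$ sets satisfying \eqref{small},
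we have $q_t^n(G_j)\le2Te^{-n\tau}$. Now \eqref{good} gives, for every state and
every message,
\begin{equation}\label{final}
 (P_{t,j}W_t^n)(D_j^c)+D(P_{t,j}V_t^n\|r_t^n)\le2Te^{-n\tau}+\varepsilon_n .
\end{equation}
Both terms on the left are non-negative. The right-hand side therefore bounds $e_n$
and, by \eqref{radius}, also $\max_tI(J;\bZ_t)$ for any distribution of $J$. So
$R-\tau$ is achievable with exponential decay, and $R-\tau$ can be any number
between $0$ and $\min_tC_t$.
\end{proof}

\noindent\emph{Remark.} The words for each pair $(t,j)$ are fixed before the next
ones are drawn. Different states and messages interact only through the
deterministic bound \eqref{small}. No average over messages is taken in the
construction, which is why nothing has to be expurgated.

\subsection{No CSI and partial CSI}\label{sec:nocsi}

Suppose that $\theta$ is partitioned into classes $\theta_1,\dots,\theta_m$ and
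that the transmitter learns only the class of the state. Then $P_{t,j}$ must be the
same for all $t$ in a class.

\begin{proposition}
Under this restriction the secrecy capacity is at least
\[
 \min_{1\le k\le m}\ \max_{p\in\cP(A)}
 \Big(\min_{t\in\theta_k}I(p,W_t)-\max_{t\in\theta_k}I(p,V_t)\Big).
\]
\end{proposition}

\begin{proof}
We may assume that this number is positive. For $R>0$ below it, \eqref{rates} can
be met with $p_t$ and $\rho_t$ constant on each class. In the proof of
Lemma~\ref{step} use the same words $\bX_1,\dots,\bX_L$, and so the same $P$, for
all states of a class. Each state keeps its own set $F$. Sum \eqref{good} over the
class before selecting an outcome. The construction in Theorem~\ref{main} then
gives \eqref{final} with its right-hand side multiplied by $T$.
\end{proof}

\noindent\emph{Remark.} A single class gives the lower bound without CSI of
\cite[Section 3.3]{bbs}. The family $\{(W_t,V_s)\}_{t,s}$, partitioned according to
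$t$, gives the lower bound of \cite[Section 3.4]{bbs}.

\section{An example}\label{sec:ex}

Example 1 of \cite{bbs} has two states and binary symmetric channels. In state $0$
both channels are nearly noiseless. In state $1$ the legitimate channel is poor and
the eavesdropper's channel is useless. The pairs $(j,l)$ of message and
randomisation index used in state $0$ then have a rate above the capacity of $W_1$,
so no code can convey all of them in both states. For this reason the decoder of
\cite{bbs} is designed to ignore $l$.

The long lists, however, are sent only in state $0$, and a small change in our
construction lets the receiver find the index that was actually used. This holds
for any family satisfying \eqref{rates}. Treat the pairs $(j,t)$ one after another,
let $G$ be the union of all earlier sets $F$, and give the triple $(j,t,l)$ the
decoding set
\[
 S(\bX_l)\setminus\Big(G\cup\bigcup_{k\ne l}S(\bX_k)\Big).
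\]
These sets are disjoint, and still $q_t^n(G)\le2Te^{-n\tau}$. In the proof of
Lemma~\ref{step}, the word $\bY$ has distribution $q_t^n$ and is independent of
$\bX_k$ for $k\ge2$. So the only error term to be added to \eqref{hit} and
\eqref{miss} is
\[
 \sum_{k=2}^L\Pr\{\bY\in S(\bX_k)\}\le(L-1)e^{-n(R+\rho_t)}\le e^{-nR}.
\]
Thus, for every $j$ and $t$ and uniformly chosen $l$, the receiver recovers
$(j,t,l)$ with exponentially small error, while the leakage remains exponentially
small. The example forces the range of $l$ to depend on the state, but it does not
prevent $l$ from being decoded.

\end{document}
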